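\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newcommand{\pf}[1]{\noindent{\it Proof of} \ref{#1}.\ }
\newcommand{\epf}[1]{\hfill\fbox{\ref{#1}}\par\vspace{5pt}}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Mbar}{\overline M}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\title{Decorated Ideal Polyhedra and a Short Proof of Thurston's
Hyperbolic Dehn Filling Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\sc Abstract}. We deduce Thurston's hyperbolic Dehn filling
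theorem, for manifolds and for cone manifolds, from the Epstein--Penner
decomposition, the implicit function theorem and Brouwer's fixed point theorem.
The polyhedra are never cut into tetrahedra. We place a vector of $\CC^2$ at
each ideal vertex and use determinants along edges as coordinates. An Euler
characteristic count and one identity between plane areas show that the
resulting equations have maximal rank. We quote no rigidity theorem, no property
of the Neumann--Zagier matrices and no result on analytic sets.}

\vspace{.7cm}

\noindent Thurston's hyperbolic Dehn filling theorem~\cite{Th} turns each cusped
hyperbolic 3-manifold into infinitely many closed ones, and it is used
throughout 3-dimensional topology. Its standard proofs begin with the study of a
space of deformations, which accounts for most of their length and of their
prerequisites. The purpose of this note is to reduce that study to a count and a
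short identity. Apart from the usual description of cusps, the only theorem on
hyperbolic manifolds that we quote is the polyhedral decomposition of Epstein
and Penner~\cite{EP}. We first state the result, and then explain the two points
at which our argument departs from the known ones.

\begin{teo}\label{main}
Let $M$ be a complete orientable hyperbolic $3$-manifold of finite volume with
$k\geq1$ cusps, viewed as the interior of a compact manifold $\Mbar$ bounded by
tori $T_1,\dots,T_k$. Fix a basis $\lambda_i,\mu_i$ of each $H_1(T_i)$. Let
$c=(c_1,\dots,c_k)$, where each $c_i$ is $\infty$ or a pair $(p_i,q_i)$ of
coprime integers. Form $M_c$ from $\Mbar$ by deleting $T_i$ if $c_i=\infty$, and
otherwise attaching along $T_i$ a solid torus with meridian
$p_i\lambda_i+q_i\mu_i$.
\begin{enumerate}
\item If all the $c_i\neq\infty$ have sufficiently large Euclidean norm, then
$M_c$ has a complete hyperbolic structure of finite volume.
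\item For every $c$ and all sufficiently small $\vartheta_i>0$, the manifold
$M_c$ has a complete hyperbolic cone structure of finite volume, singular along
the cores of the attached solid tori, with angle $\vartheta_i$ along the core
corresponding to $T_i$.
\end{enumerate}
\end{teo}

The first point is the choice of unknowns. The approach of Thurston and of
Neumann and Zagier~\cite{NZ} (see also~\cite{BP}) varies the moduli of the
tetrahedra of a geometric ideal triangulation. It needs such a triangulation,
and it needs a rank lemma showing that $k$ of the edge equations are redundant.
We keep the Epstein--Penner polyhedra whole, put a vector of $\CC^2$ at each of
their vertices, and ask that the determinants along the edges match. No equation
for the holonomy around an edge is then needed, because a matrix which fixes two
independent vectors is the identity, and none of our equations is redundant.

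For a long time it was not known whether geometric triangulations always exist.
Petronio and Porti~\cite{PP} proved Theorem~\ref{main} without them, by
inserting flat tetrahedra and controlling the overlaps which arise when these
become negatively oriented. One can also work with representations, as
in~\cite[Chapter~5]{Th}, \cite[Appendix~B]{BoP} and~\cite{Kap}, combining a
rigidity theorem with a dimension estimate for the character variety or with
cohomological computations. In a recent preprint Ge~\cite{Ge} constructs
geometric triangulations by iterated regular subdivision of the Epstein--Penner
polyhedra, and observes that the classical approach therefore applies to every
$M$. His theorem, followed by the arguments of~\cite{NZ} and Choi~\cite{Choi},
is the most economical earlier proof we know. It removes the flat tetrahedra,
but the space of deformations still has to be analysed.

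The second point concerns this analysis, whose goal is to prescribe the
holonomies of the $\lambda_i$. In~\cite{PP} it rests on Mostow rigidity and on
the local theory of analytic sets. Choi uses instead a positivity argument,
which requires the symplectic relations of~\cite{NZ} among the edge and cusp
equations. In our coordinates positivity applies directly. A first-order
deformation associates a plane triangle to each ideal triangle. The signed areas
cancel in pairs over $M$, while their sum over the boundary of a convex
polyhedron is a sum of squares. Compared with the route through~\cite{Ge}
and~\cite{Choi}, we thus omit the triangulation theorem, the rank lemma and the
symplectic relations. We add one paragraph, which builds the metric with a
partition of unity instead of gluing tetrahedra, and which also puts the ends in
a form where the completion can be read off.

\vspace{.4cm}

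\noindent{\sc Sources}. Determinants along edges are the complex form of
Penner's lambda lengths~\cite{Pen1}. For triangulated 3-manifolds they are the
Ptolemy coordinates of~\cite{GTZ}, and the twisting by peripheral eigenvalues
used below is due to Zickert~\cite{Z}. The absence of redundancy in such
equations is pointed out, for one cusp, in~\cite{HMP}. Our $\omega$ is Penner's
expression for the Weil--Petersson form~\cite{Pen2}, evaluated on a vector and
its conjugate. Lemma~\ref{area} is the corresponding version of the familiar
expansion of $z\wedge(1-z)$ in determinants (see~\cite{FG}). The idea of
obtaining smoothness from positivity is Choi's (see also~\cite{BFGKR}), and the
numbers $b_x$ in Proposition~\ref{rank} appear in the proof of the rank lemma
in~\cite{FuG}. The functions $\tau_i(u)$ come from~\cite{NZ}.
Section~\ref{metrics} is an explicit form of the Ehresmann--Thurston
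principle~\cite{CEG}, with the model ends of~\cite{Th,PP}. What we contribute is
the polyhedral system of equations, the direct proof that it has maximal rank,
and the resulting proof of Theorem~\ref{main}.

\section{Deformation of decorated polyhedra}\label{polyhedra}

In this section we write down the equations, show that their solutions give
representations of $\pi_1(M)$, and solve them near the complete structure. The
outcome is Theorem~\ref{family}, which is all that the later sections use.

\paragraph{Polyhedra and triangles.} Write $M=\HH^3/\Gamma$, with
$\Gamma<\PSL(2,\CC)$ and $\HH^3=\CC\times(0,\infty)$, and let
$\Pi\subset\CC\mathrm P^1$ be the set of parabolic fixed points. The theorem of
Epstein and Penner~\cite{EP} says that {\em $\HH^3$ has a $\Gamma$-invariant,
locally finite, face-to-face tessellation by convex ideal polyhedra, each
spanned by finitely many points of $\Pi$, which fall into finitely many orbits}.
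Let $Q_1,\dots,Q_N$ represent the orbits.

An element of $\Gamma$ which preserves an edge, a face or a polyhedron has a
power fixing two points of $\Pi$. That power is trivial, and so is the element,
since $\Gamma$ is torsion-free. We can therefore cut the 2-dimensional faces by
diagonals into ideal {\em triangles}, in a $\Gamma$-invariant way. From now on
the diagonals count as {\em edges}. The interiors of the polyhedra are not
subdivided.

A small horosphere centred at $x\in\Pi$ is tiled by its intersections with the
polyhedra having $x$ as a vertex. Since a horosphere is connected, we get:
\begin{itemize}
\item[$(*)$] any two polyhedra with vertex $x$ are joined by a chain of
polyhedra in which consecutive ones share a triangle with vertex $x$.
\end{itemize}
Let $V_j$ be the number of vertices of $Q_j$, and let $V=\sum V_j$.

\begin{lem}\label{count}
The $Q_j$ have $3V-6N$ edges altogether, counted separately for each $j$. The
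number of $\Gamma$-orbits of edges is $V-3N$.
\end{lem}

\pf{count} The triangulated sphere $\partial Q_j$ has $3V_j-6$ edges and
$2V_j-4$ triangles. So there are $V-2N$ orbits of triangles. Collapsing each
$T_i$ to a point turns $\Mbar$ into a cell complex with $k$ vertices and Euler
characteristic $k$. If $E$ is the number of orbits of edges, then
$k-E+(V-2N)-N=k$.\epf{count}

\paragraph{The equations.} Let $\tG$ be the preimage of $\Gamma$ in
$\SL(2,\CC)$, and write $\br\xi\eta=\det(\xi,\eta)$. For each $i$ choose
$x_i\in\Pi$ over the $i$-th cusp. Regard $\lambda_i,\mu_i$ as generators of its
stabilizer, lifted to $\tG$ with trace $2$. Choose $g_i\in\SL(2,\CC)$ so that
$g_i^{-1}\lambda_ig_i$ and $g_i^{-1}\mu_ig_i$ act as $w\mapsto w+1$ and
$w\mapsto w+\tau_i^0$, where $\tau_i^0\notin\RR$. For each $x$ in the orbit of
$x_i$ choose $t_x\in\tG$ with $t_xx_i=x$, taking $t_{x_i}=1$. The first column
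$\xi_x$ of $t_xg_i$ spans the line $x\subset\CC^2$.

Let $u,v\in\CC^k$. For $\gamma\in\tG$ and $x$ in the orbit of $x_i$ we have
$t_{\gamma x}^{-1}\gamma t_x=\pm\lambda_i^m\mu_i^n$ for some integers $m,n$.
With the same sign, put
$$\chi(\gamma,x)=\pm\exp\big((mu_i+nv_i)/2\big).$$
Then $\chi(\gamma\gamma',x)=\chi(\gamma,\gamma'x)\chi(\gamma',x)$ and
$\chi(-1,x)=-1$. When $u=v=0$ we have
$\gamma\xi_x=\chi(\gamma,x)\xi_{\gamma x}$.

Choose one oriented edge over each edge of $M$ and assign to it a number $\ell$.
As $\Gamma$ acts freely on edges, $\ell$ extends uniquely to all oriented edges
so that
\begin{equation}\label{twist}
\ell(y,x)=-\ell(x,y),\qquad
\ell(x,y)=\chi(\gamma,x)\,\chi(\gamma,y)\,\ell(\gamma x,\gamma y)
\quad(\gamma\in\tG).
\end{equation}
Finally, assign a vector $\eta^j_x\in\CC^2$ to each vertex $x$ of each $Q_j$.
Our equations are
\begin{equation}\label{system}
\br{\eta^j_x}{\eta^j_y}=\ell(x,y)\qquad
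\text{for every $j$ and every edge $xy$ of $Q_j$.}
\end{equation}
They are holomorphic in $(u,v,\ell,\eta)$. They have the {\em complete solution}
$u=v=0$, $\ell(x,y)=\br{\xi_x}{\xi_y}$, $\eta^j_x=\xi_x$. By Lemma~\ref{count}
there are $3V-6N$ equations, and the number of unknowns other than $u$ is
$k+(V-3N)+2V$. Hence
\begin{equation}\label{excess}
\#\{\text{unknowns other than }u\}-\#\{\text{equations}\}=k+3N.
\end{equation}

\paragraph{From solutions to representations.} We treat tangent vectors and
holomorphic families together. Let $\Lambda$ be either the ring $\CC[\eps]$, with
$\eps^2=0$, or the ring of germs of holomorphic functions at $0\in\CC^k$. An
element of $\Lambda$ has a {\em value} in $\CC$, its constant term, and it is
invertible if its value is not zero. A {\em deformation over $\Lambda$} is a
solution of~(\ref{system}) with coordinates in $\Lambda$ whose value is the
complete solution. All the $\ell(x,y)$ are then invertible.

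\begin{lem}\label{unique}
Let $X$ be a triangle, a polyhedron or the whole tessellation. Let $\eta$ and
$\eta'$ assign vectors of $\Lambda^2$ to the vertices of $X$, and suppose that
$\br{\eta_x}{\eta_y}=\br{\eta'_x}{\eta'_y}$ is invertible for every edge $xy$ of
$X$. Then $\eta'=G\eta$ for a unique $G\in\SL(2,\Lambda)$. The same holds with
$\CC$ in place of $\Lambda$.
\end{lem}

\pf{unique} For each edge $xy$ a unique element of $\SL(2,\Lambda)$ takes the
basis $\eta_x,\eta_y$ to the basis $\eta'_x,\eta'_y$. A vector is determined by
its determinants against a basis, so for each triangle $xyz$ of $X$ this element
takes $\eta_z$ to $\eta'_z$. Thus the three edges of a triangle give the same
element, and by connectedness so do all edges of $X$.\epf{unique}

\begin{prop}\label{develop}
Given a deformation over $\Lambda$, there are vectors $\eta_x\in\Lambda^2$,
$x\in\Pi$, with values $\xi_x$, and a homomorphism $\rho:\tG\to\SL(2,\Lambda)$,
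with value the inclusion, such that:
\begin{enumerate}
\item $\br{\eta_x}{\eta_y}=\ell(x,y)$ for every edge $xy$, and
$\rho(\gamma)\eta_x=\chi(\gamma,x)\eta_{\gamma x}$ for all $\gamma$ and $x$.
\item For some $G_i\in\SL(2,\Lambda)$ with value $g_i$, the matrices
$G_i^{-1}\rho(\lambda_i)G_i$ and $G_i^{-1}\rho(\mu_i)G_i$ act as
$w\mapsto e^{u_i}w+\alpha_i$ and $w\mapsto e^{v_i}w+\beta_i$. Here $\alpha_i$
and $\beta_i$ have values $1$ and $\tau_i^0$, and
\begin{equation}\label{commute}
\alpha_i(e^{v_i}-1)=\beta_i(e^{u_i}-1).
\end{equation}
\end{enumerate}
\end{prop}

\pf{develop} Write each polyhedron as $Q=\gamma Q_j$ and give its vertex
$\gamma x$ the vector $\chi(\gamma,x)^{-1}\eta^j_x$. By~(\ref{twist})
and~(\ref{system}), the determinants along the edges of $Q$ are given by $\ell$.
By Lemma~\ref{unique}, crossing a triangle from one polyhedron to the next
defines a transition matrix in $\SL(2,\Lambda)$, which matches the vectors at
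the three vertices. The product of these matrices around an edge fixes the
vectors at its two ends, so it is the identity. Since $\HH^3$ is simply
connected, the product along every closed path avoiding the edges is the
identity. We can therefore keep the vectors of $Q_1$ and move those of each
other polyhedron by an element of $\SL(2,\Lambda)$, so that they match across
all triangles. By $(*)$ each $x\in\Pi$ now carries a single vector $\eta_x$. The
values of the $\eta_x$ have the same edge determinants as the $\xi_x$ and agree
with them on $Q_1$, so they equal the $\xi_x$ by Lemma~\ref{unique}.

By~(\ref{twist}), the family $x\mapsto\chi(\gamma,x)\eta_{\gamma x}$ also has
edge determinants $\ell$. So it equals $\rho(\gamma)\eta$ for a unique
$\rho(\gamma)\in\SL(2,\Lambda)$, whose value is $\gamma$. The cocycle identity
for $\chi$ shows that $\rho$ is a homomorphism.

Let $G_i$ have first column $\eta_{x_i}$, and second column that of $g_i$,
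rescaled to make $\det G_i=1$. The vector $\eta_{x_i}$ is an eigenvector of
$\rho(\lambda_i)$ and $\rho(\mu_i)$, with eigenvalues $e^{u_i/2}$ and
$e^{v_i/2}$. This gives the two affine maps, and~(\ref{commute}) says that they
commute.\epf{develop}

\paragraph{First-order deformations.} Let $\eta_x\in\CC[\eps]^2$, $x\in\Pi$, be
any vectors with values $\xi_x$. For all $x\neq y$ define $a_{xy}=a_{yx}\in\CC$
by
$$\br{\eta_x}{\eta_y}=\br{\xi_x}{\xi_y}\,(1+\eps a_{xy}).$$
For complex numbers write $a\wedge a'=\Im(\bar aa')$, and for distinct $x,y,z$
put
$$\omega(x,y,z)=a_{xy}\wedge a_{yz}+a_{yz}\wedge a_{zx}+a_{zx}\wedge a_{xy}.$$
This is twice the signed area of the plane triangle $a_{xy},a_{yz},a_{zx}$, and
it is alternating in $x,y,z$. We set $\omega=0$ when two arguments coincide.

\begin{lem}\label{area}
Let $o,x,y,z\in\Pi$ be distinct, and let a M\"obius map send them to
$\infty,0,1,\kappa$. Put $A=a_{ox}+a_{yz}$, $B=a_{oy}+a_{zx}$,
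$C=a_{oz}+a_{xy}$. Then $C-A=\kappa(B-A)$ and
\begin{equation}\label{identity}
\omega(x,y,z)-\omega(o,x,y)-\omega(o,y,z)-\omega(o,z,x)=|B-A|^2\,\Im\kappa.
\end{equation}
\end{lem}

\pf{area} Consider the Pl\"ucker identity
$$\br{\eta_o}{\eta_y}\br{\eta_x}{\eta_z}=
\br{\eta_o}{\eta_x}\br{\eta_y}{\eta_z}+\br{\eta_o}{\eta_z}\br{\eta_x}{\eta_y}.$$
The values of the three products are in the ratio $\kappa:(\kappa-1):1$, as one
sees on the vectors $(1,0),(0,1),(1,1),(\kappa,1)$. The coefficients of $\eps$
then give $\kappa B=(\kappa-1)A+C$, which is the first assertion.

The four terms of
$$A\wedge B=a_{yz}\wedge a_{zx}+a_{ox}\wedge a_{oy}+a_{yz}\wedge a_{oy}
+a_{ox}\wedge a_{zx}$$
occur, in this order, in the four summands on the left of~(\ref{identity}).
Permuting $x,y,z$ cyclically gives the other eight terms of that side. So it
equals
$$A\wedge B+B\wedge C+C\wedge A=(B-A)\wedge(C-A)=|B-A|^2\,\Im\kappa,$$
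as claimed.\epf{area}

\begin{prop}\label{rank}
At the complete solution, the differential of the system~{\rm(\ref{system})}
with respect to $(v,\ell,\eta)$ is surjective.
\end{prop}

\pf{rank} By~(\ref{excess}) it suffices to show that the kernel $W$ has
dimension at most $k+3N$. An element of $W$ is a deformation over $\CC[\eps]$
with $u=0$. Apply Proposition~\ref{develop} to it. Equation~(\ref{commute})
gives $v=0$, so $\chi=\pm1$ is the same as for the complete solution. Since
$\rho(\gamma)$ and $\gamma$ preserve determinants, it follows that
$a_{\gamma x\,\gamma y}=a_{xy}$. Hence $\omega$ is $\Gamma$-invariant.

Orient $\HH^3$ so that the tetrahedron $(\infty,0,1,\kappa)$ is positive for
$\Im\kappa>0$. For a polyhedron $Q$, let $\omega(\partial Q)$ be the sum of
$\omega$ over the triangles of $\partial Q$, with the boundary orientation. Each
orbit of triangles occurs twice in the $\partial Q_j$, with opposite
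orientations, so
\begin{equation}\label{cancel}
\sum_j\omega(\partial Q_j)=0.
\end{equation}
Now fix any vertex $o$ of $Q$ and add the left sides of~(\ref{identity}) over
the oriented triangles $xyz$ of $\partial Q$. The terms containing $o$ cancel in
pairs, so the total is $\omega(\partial Q)$. A triangle having $o$ as a vertex
contributes $0$. So does any other triangle whose plane contains $o$, because
$\kappa$ is then real. For the remaining triangles $\Im\kappa>0$, because $Q$ is
convex. Thus $\omega(\partial Q)\geq0$, and by~(\ref{cancel}) and invariance all
the contributions vanish, for every $Q$ and every $o$. We conclude that
\begin{center}
{\em $A=B=C$ whenever $xyz$ is a triangle of $Q$\\
and $o$ is a vertex of $Q$ off its plane.}
\end{center}

Put $b(x;y,z)=(a_{xy}+a_{xz}-a_{yz})/2$. The equality $A=B$ reads
$b(x;y,z)=b(x;y,o)$. If $xyz$ and $xyz'$ are adjacent triangles of $\partial Q$,
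we get $b(x;y,z)=b(x;y,z')$: take $o=z'$ if they are not coplanar, and otherwise
apply the equality to both, with any $o$ off their plane. So $b(x;y,z)$ is the
same for all triangles of $Q$ at $x$, and by $(*)$ for all triangles at $x$.
Call it $b_x$. The function $b$ is $\Gamma$-invariant, so it is described by $k$
numbers, and $a_{xy}=b_x+b_y$ on every edge.

The projection of $W$ to the coordinates $(v,\ell)$ therefore has rank at most
$k$. On its kernel $\ell$ is undeformed, so Lemma~\ref{unique} gives
$\eta^j_x=(1+\eps X_j)\xi_x$ with $X_j\in\mathfrak{sl}(2,\CC)$. This kernel has
dimension at most $3N$.\epf{rank}

\paragraph{The family of holonomies.} Let $\psi(t)=(e^t-1)/t$, with $\psi(0)=1$.
For $t,\zeta\in\CC$ let $\Phi_t(\zeta)$ be the isometry of $\HH^3$ which extends
$$w\mapsto e^{t\zeta}w+\zeta\,\psi(t\zeta).$$
It is the time-$\zeta$ flow of $(1+tw)\,\partial/\partial w$, so
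$\Phi_t(\zeta+\zeta')=\Phi_t(\zeta)\Phi_t(\zeta')$.

\begin{teo}\label{family}
On some polydisc $U\subset\CC^k$ centred at $0$ there are representations
$\rho_u:\Gamma\to\PSL(2,\CC)$, matrices $G_i(u)\in\SL(2,\CC)$ and numbers
$\tau_i(u)\notin\RR$, all holomorphic in $u$, such that $\rho_0$ is the
inclusion, $G_i(0)=g_i$, $\tau_i(0)=\tau_i^0$, and
$$\rho_u(\lambda_i^m\mu_i^n)=
G_i(u)\;\Phi_{u_i}\big(m+n\tau_i(u)\big)\;G_i(u)^{-1}\qquad(m,n\in\ZZ).$$
\end{teo}

\pf{family} By Proposition~\ref{rank} and the implicit function theorem,
(\ref{system}) has a solution in which $v,\ell,\eta$ are holomorphic functions
of $u$, and which is the complete one at $u=0$. Apply Proposition~\ref{develop}
over the ring of germs. Composing $G_i$ with a dilation of value $1$, we arrange
that $\alpha_i=\psi(u_i)$. Then~(\ref{commute}) becomes
$v_i\psi(v_i)=u_i\beta_i$. With $\tau_i=\beta_i/\psi(v_i)$ we get
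$v_i=u_i\tau_i$ and $\beta_i=\tau_i\psi(u_i\tau_i)$. So the two affine maps are
$\Phi_{u_i}(1)$ and $\Phi_{u_i}(\tau_i)$. As $\rho(-1)=-1$, the homomorphism
descends to $\Gamma$. As $\Gamma$ is finitely generated, all the germs involved
converge on one polydisc, which we shrink so that the $\tau_i$ stay
non-real.\epf{family}

\section{Deformed metrics and their completions}\label{metrics}

We now realize $\rho_u$ as the holonomy of a hyperbolic metric on $M$ with
explicit ends. After stating what is to be proved, we describe the ends, join
them to the compact part of $M$, and complete them.

\paragraph{Statements.} Both parts of Theorem~\ref{main} are cases of the
following uniform result, in which a cone angle $2\pi$ means that there is no
singularity.

\begin{teo}\label{uniform}
There is $L>0$, depending only on $M$ and the bases $\lambda_i,\mu_i$, with the
following property. If $0<\vartheta_i\leq\|c_i\|/L$ for every $i$ with
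$c_i\neq\infty$, then $M_c$ has a complete hyperbolic cone structure of finite
volume, with angles $\vartheta_i$ along the cores of the attached solid tori and
no other singularity.
\end{teo}

For part~1 take $\vartheta_i=2\pi$ and $\|c_i\|\geq2\pi L$. For part~2 take
$\vartheta_i\leq1/L$. The present section reduces Theorem~\ref{uniform} to $k$
equations in $u$.

\begin{prop}\label{complete}
There is a closed polydisc $D=\{u:|u_i|\leq\delta\text{ for all }i\}\subset U$,
with $\delta>0$, such that the conclusion of Theorem~\ref{uniform} holds for $c$
and the angles $\vartheta_i>0$ whenever some $u\in D$ satisfies
\begin{equation}\label{filling}
u_i=0\ \text{ if }c_i=\infty,\qquad
u_i\big(p_i+q_i\tau_i(u)\big)=\ii\vartheta_i\ \text{ if }c_i=(p_i,q_i).
\end{equation}
\end{prop}

The proof occupies the next three paragraphs.

\paragraph{Model ends.} Choose $s_0$ so that the horoballs
$g_i(\CC\times(s_0,\infty))$ project to disjoint embedded cusp neighbourhoods
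$O_1,\dots,O_k$. On the $i$-th horoball define
$$f_i^u\big(g_i(m+n\tau_i^0,s)\big)=G_i(u)\,\Phi_{u_i}(\zeta)\,(0,s),
\qquad\zeta=m+n\tau_i(u),\quad m,n\in\RR.$$
By Theorem~\ref{family} this map is $\rho_u$-equivariant for the stabilizer of
$x_i$, so it extends equivariantly to the whole preimage of $O_i$. It is smooth
jointly in $u$ and the point, and $f_i^0$ is the inclusion. We use $(\zeta,s)$
as coordinates on the horoball.

If $u_i=0$, then $f_i^u(\zeta,s)=G_i(u)(\zeta,s)$. The metric pulled back to
$O_i$ is that of a cusp with lattice $\ZZ+\ZZ\tau_i(u)$.

If $u_i\neq0$, we follow $f_i^u$ by $G_i(u)^{-1}$ and by the isometry extending
$w\mapsto1+u_iw$. It becomes
$$(\zeta,s)\mapsto\big(e^{u_i\zeta},\ |u_i|\,s\,|e^{u_i\zeta}|\big).$$
Take cylindrical coordinates about the vertical geodesic over $0$. A point
$(w,s')$ has $\sinh r=|w|/s'$, $\varphi=\arg w$ and
$h=\frac12\log(|w|^2+s'^2)$, and the metric is
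\begin{equation}\label{tube}
dr^2+\sinh^2r\,d\varphi^2+\cosh^2r\,dh^2.
\end{equation}
Our map is then given by
$$\sinh r=\frac1{|u_i|\,s},\qquad
h+\ii\varphi=u_i\zeta+\tfrac12\log\big(1+|u_i|^2s^2\big).$$
These formulas define a diffeomorphism from any region $\{s\geq s_1\}$, with
$s_1>s_0$, onto a region $\{0<r\leq r_1,\ (h,\varphi)\in\RR^2\}$. The generators
$\lambda_i$ and $\mu_i$ act on the latter by adding $u_i$ and $u_i\tau_i(u)$ to
$h+\ii\varphi$. In both cases $f_i^u$ is a local diffeomorphism.

\paragraph{The developing map.} Extend $O_1,\dots,O_k$ to a finite open cover
$\{O_\nu\}$ of $M$ by adding relatively compact embedded balls. For each ball
choose a lift, and on its translate by $\gamma$ put
$f_\nu^u=\rho_u(\gamma)\gamma^{-1}$. Now every $f^u_\nu$ is a
$\rho_u$-equivariant map from the preimage of $O_\nu$ to $\HH^3$, smooth in $u$,
and equal to the inclusion for $u=0$. Lift to $\HH^3$ a partition of unity
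$\{\sigma_\nu\}$ subordinate to the cover. Using the hyperboloid model in the
target, let $f^u$ be the rescaling to the hyperboloid of the future timelike
vector
$$\sum_\nu\sigma_\nu f_\nu^u.$$
Isometries are linear in this model, so $f^u:\HH^3\to\HH^3$ is
$\rho_u$-equivariant, and $f^0$ is the identity. Choose $s_1>s_0$ so that the
ends $\{s\geq s_1\}$ of $M$ miss the balls. Over the $i$-th end $f^u=f_i^u$,
which is a local diffeomorphism. The rest of $M$ has compact closure, so by
continuity $df^u$ is invertible over it for all $u$ in a small closed polydisc
$D$. For $u\in D$ the metric pulled back by $f^u$ thus descends to a hyperbolic
metric on $M$, whose ends are the models above.

\paragraph{Completion.} Suppose that $u\in D$ satisfies~(\ref{filling}). If
$c_i=\infty$, the $i$-th end is a cusp, complete and of finite volume. Otherwise
$u_i\neq0$, and $p_i\lambda_i+q_i\mu_i$ acts on the cylindrical coordinates by
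$\varphi\mapsto\varphi+\vartheta_i$. Extend this class to a basis of $H_1(T_i)$.
The other basis element translates $h$ by a non-zero amount, because $u_i$ and
$u_i\tau_i(u)$ are independent over $\RR$. So the end is the quotient of
$$\{0<r\leq r_1,\ \varphi\in\RR/\vartheta_i\ZZ,\ h\in\RR\},$$
with the metric~(\ref{tube}), by a screw motion with non-zero translation.
Adding the circle $r=0$ gives a compact solid torus with meridian
$p_i\lambda_i+q_i\mu_i$ and cone angle $\vartheta_i$ along its core. The space
obtained is $M_c$. It is the union of a compact set and of cusps, so it is
complete and has finite volume.\epf{complete}

\section{Solution of the filling equations}

It remains to solve~(\ref{filling}), which we read as a fixed point problem on
the polydisc $D$ of Proposition~\ref{complete}.

\vspace{5pt}

\pf{uniform} The sets $\tau_i(D)$ are compact and miss $\RR$. So there is $d>0$
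such that
$$|p+q\tau_i(u)|\geq d\,\|(p,q)\|$$
for all $i$, all $u\in D$ and all $(p,q)\in\RR^2$. Put $L=1/(d\delta)$. Given
$c$ and the $\vartheta_i$ as in the statement, define a continuous map
$\Psi:D\to\CC^k$ by
$$\Psi_i(u)=0\ \text{ if }c_i=\infty,\qquad
\Psi_i(u)=\frac{\ii\vartheta_i}{p_i+q_i\tau_i(u)}\ \text{ otherwise}.$$
In the second case $|\Psi_i(u)|\leq\vartheta_i/(d\|c_i\|)\leq\delta$, so $\Psi$
maps $D$ to itself. By Brouwer's theorem it has a fixed point, which is a
solution of~(\ref{filling}). Proposition~\ref{complete} now gives
Theorem~\ref{uniform}, and with it Theorem~\ref{main}.\epf{uniform}

\end{document}
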